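\documentclass[a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{{\bf Chain conditions and closed left ideals in complete metrizable rings, with applications to $F$-algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
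We prove that every left Noetherian complete metrizable ring has an open group of units. It follows that an $F$-algebra has all left ideals closed if and only if it is left Noetherian. This settles the one-sided problem left open by the theorems of \.Zelazko and of Choukri, El Kinani and Oudadess. We also show that a Polish ring has all left ideals closed if and only if each of its left ideals contains a finitely generated left ideal of countable index. As an application, the usual hypotheses of topological nilpotence are removed from the theory of finitely generated modules over Noetherian topological rings.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
Grauert and Remmert \cite{GR} proved that every ideal of a commutative Noetherian Banach algebra is closed, and Sinclair and Tullo \cite{ST} treated the noncommutative case. Over $\R$ and $\C$ such algebras are finite dimensional, but the non-archimedean analogue is one of the foundations of rigid and adic geometry, see \cite[Section 3.7]{BGR} and \cite{Huber}. Versions for more general topological rings were given by Henkel \cite{Henkel} and by Emerton and Gee \cite{EG}. These arguments combine the open mapping theorem with the invertibility of all elements close to $1$. The latter comes from a geometric series, and so one assumes that all small elements are topologically nilpotent.

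No such series is available in an $F$-algebra, that is, in a complete metrizable real or complex topological algebra. An $F$-algebra need not be a $Q$-algebra: its group of units may fail to be open. Noetherian $F$-algebras can be infinite dimensional, as is shown by algebras of formal power series and by the quasi-analytic example of Carboni and Larotonda \cite{CL}. After the work of Ferreira and Tomassini \cite{FT} on multiplicatively convex algebras, \.Zelazko proved that a commutative $F$-algebra has all ideals closed if and only if it is Noetherian \cite{Z00}. He later proved that an $F$-algebra has all left \emph{and} all right ideals closed if and only if it is Noetherian on \emph{both} sides \cite{Z05}. The two sides do not determine each other, since there is an $F$-algebra in which all left ideals, but not all right ideals, are closed \cite{Z06a}. For one side alone, Choukri, El Kinani and Oudadess \cite{CEO} showed that an $F$-algebra has all left ideals closed if and only if it is left Noetherian and is a $Q$-algebra. These results leave the following question, which to our knowledge has remained unanswered.
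\begin{quote}
\emph{Are all left ideals of a left Noetherian $F$-algebra closed? Equivalently, is every left Noetherian $F$-algebra a $Q$-algebra?}
\end{quote}
Our aim is to give an affirmative answer. The openness of the group of units turns out to need neither scalars nor separability: it holds in every left Noetherian complete metrizable ring. The material is arranged as follows.

Section \ref{sec_nested} develops the tools. As in \.Zelazko's work, we use infinite products of elements close to $1$. Their tails generate an ascending chain of principal left ideals. The difficulty in the one-sided case is that the tails may have nonzero left annihilators, so that the chain can become stationary without any factor being invertible. We repeat the construction inside these annihilators. In Theorem \ref{thm_nested} this turns a dense maximal left ideal into a sequence of nonzero elements $w_i\to0$ such that $w_jw_i=w_j$ for $j>i$.

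Section \ref{sec_units} shows, by means of Goldie's theorem, that a left Noetherian ring contains no such sequence. This gives the main result, Theorem \ref{thm_Q}. A variant, Theorem \ref{thm_accp}, applies to every complete metrizable domain with the ascending chain condition on principal left ideals.

Section \ref{sec_closed} passes from maximal left ideals to arbitrary ones through the open mapping theorem. For a ring with a sequence of units tending to $0$, Theorem \ref{thm_units} says that all left ideals are closed exactly when the ring is left Noetherian. For Polish rings this equivalence is false, and Theorem \ref{thm_polish} gives the correct condition: every left ideal must be finitely generated up to countable index.

Section \ref{sec_app} contains the answer to the question above, for algebras with or without unit, and the consequences for finitely generated modules. It ends with examples concerning the hypotheses. The purely algebraic facts which we need are gathered in an appendix.

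Except in Subsection \ref{subsec_F}, rings are associative with unit. Modules are unital left modules, and \emph{ideal} means two-sided ideal. Finite sets are counted among the countable ones.

\section{Infinite products and nested sequences in complete metrizable rings}
\label{sec_nested}

\subsection{Complete metrizable rings}
\subsubsection*{Definitions and notation}
Multiplication in a topological ring and its action on a topological module are always jointly continuous.

\begin{definition}
A topological ring or module is \emph{complete metrizable} if its topology is given by a complete translation invariant metric. A \emph{Polish ring} is a separable complete metrizable ring. A topological ring is a \emph{$Q$-ring} if its group of units is open.
\end{definition}

We write $|x|$ for the distance from $x$ to $0$. Thus $|x+y|\le|x|+|y|$, but no estimate for $|xy|$ is assumed. For a subset $X$ of a ring $A$ we put
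\[
\ell(X)=\{a\in A:\ aX=0\},\qquad r(X)=\{a\in A:\ Xa=0\}.
\]
These sets are the \emph{left} and \emph{right annihilators} of $A$. They are closed if $A$ is a Hausdorff topological ring. The closure of a left ideal is a left ideal. Hence a maximal left ideal is either closed or dense, and a left ideal is dense as soon as its closure contains $1$.

\subsubsection*{Infinite products}
Products of the following kind are a standard tool in this subject, cf.\ \cite{Z00,Z05,Z06b}.

\begin{lemma}
\label{lem_prod}
Let $A$ be a complete metrizable ring, $V$ a closed left ideal and $(x_j)_j$ a sequence in $1+V$ tending to $1$. Then there are a subsequence $(y_k)_k$ of $(x_j)_j$ and elements $u_k\in1+V$ such that
\[
u_k=y_ku_{k+1}\quad\text{for all }k,\qquad\qquad u_k\to1.
\]
\end{lemma}
\begin{proof}
Multiplication by a fixed element is continuous. We can therefore choose $y_1,y_2,\dots$ successively so that
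\[
|y_k\cdots y_{l-1}(y_l-1)|\le2^{-l},\qquad 1\le k\le l,
\]
the empty product being $1$. For fixed $k$ the products $y_k\cdots y_l$ then form a Cauchy sequence. Its limit $u_k$ satisfies $|u_k-1|\le2^{1-k}$ and $u_k=y_ku_{k+1}$. The set $1+V$ is closed and stable under multiplication, so it contains $u_k$.
\end{proof}

\subsection{Nested sequences}
\subsubsection*{Construction from a dense maximal left ideal}
\begin{definition}
A sequence $(w_i)_{i\ge1}$ in a ring is \emph{nested} if $w_jw_i=w_j$ whenever $j>i$.
\end{definition}

\begin{theorem}
\label{thm_nested}
Let $A$ be a complete metrizable ring with a dense maximal left ideal $M$. Assume that
\begin{itemize}
\item[$(*)$] in every chain $Au_1\subseteq Au_2\subseteq\cdots$ of principal left ideals, only finitely many of the modules $Au_{k+1}/Au_k$ have a quotient isomorphic to $A/M$.
\end{itemize}
Then $A$ contains a nested sequence of nonzero elements tending to $0$.
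\end{theorem}

The sequence is obtained by iterating the next lemma.

\begin{lemma}
\label{lem_step}
Under the hypotheses of Theorem \ref{thm_nested}, let $V$ be a closed left ideal with $V\not\subseteq M$ and let $\eps>0$. Then there is $w\in V$ such that $|w|<\eps$ and $\ell(1-w)\not\subseteq M$.
\end{lemma}
\begin{proof}
Since $M$ is maximal we can write $1=m+v$ with $m\in M$ and $v\in V$. Since $M$ is dense there are $m_j\in M$ with $m_j\to1$. Put
\[
x_j=1-(1-m_j)v=m+m_j-m_jm.
\]
The first expression shows that $x_j\in1+V$ and $x_j\to1$. The second shows that $x_j\in M$.

Let $y_k\in M$ and $u_k\in1+V$ be given by Lemma \ref{lem_prod}. Then $Au_k\subseteq Au_{k+1}$, and the map $a\mapsto au_{k+1}$ induces an isomorphism
\[
A/\bigl(Ay_k+\ell(u_{k+1})\bigr)\cong Au_{k+1}/Au_k.
\]
If $\ell(u_{k+1})\subseteq M$, the left-hand side maps onto $A/M$. By $(*)$ we thus have $\ell(u_{k+1})\not\subseteq M$ for all large $k$. As $u_k\to1$, we may take $w=1-u_{k+1}$ with $k$ large.
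\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_nested}]
Put $V_0=A$. Suppose that a closed left ideal $V_{i-1}\not\subseteq M$ has been defined. Lemma \ref{lem_step} provides $w_i\in V_{i-1}$ such that $|w_i|<2^{-i}$ and such that the closed left ideal $V_i=\ell(1-w_i)$ is not contained in $M$. In particular $V_i\ne0$, and so $w_i\ne0$.

Every $b\in V_i$ satisfies $b=bw_i\in V_{i-1}$. Hence the $V_i$ decrease. For $j>i$ we obtain $w_j\in V_{j-1}\subseteq V_i$, which means that $w_jw_i=w_j$.
\end{proof}

\subsubsection*{Stable ideals}
The rest of this section is algebraic, apart from one limit. Sequences of this type and their stabilization are familiar from the study of finitely generated flat modules, see \cite{PR}.

Fix a nested sequence $(w_i)_i$ in a ring $A$ and put $z_i=1-w_i$. Then
\begin{equation}
\label{eq_nested}
w_jz_i=0,\qquad z_jz_i=z_i,\qquad\qquad j>i.
\end{equation}
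The right ideals $z_iA$ therefore increase, and their union $R$ is a right ideal. From \eqref{eq_nested} and the identity $w_ix=x-z_ix$ we get, for every $x\in R$,
\begin{equation}
\label{eq_R}
z_jx=x\ \text{ for all large }j,\qquad\qquad w_ix\in R\ \text{ for all }i.
\end{equation}

\begin{definition}
An ideal $I$ of $A$ is \emph{stable}, with respect to $(w_i)_i$, if there is an index $i$ such that $w_iz_j\in I$ for all $j$.
\end{definition}

The condition says that $w_iR\subseteq I$. Since $w_{i+1}=w_{i+1}w_i$, it then holds for all larger indices as well. The ideal $A$ is stable, and so is any ideal containing a stable one. The notion of a left Goldie ring is recalled in the appendix.

\begin{proposition}
\label{prop_stable}
\leavevmode
\begin{itemize}
\item[(i)] The product of two stable ideals is stable.
\item[(ii)] If $A/I$ satisfies the ascending chain condition on right annihilators, then $I$ is stable.
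\item[(iii)] If $P$ is maximal among the ideals which are not stable, then $A/P$ is not a left Goldie ring.
\item[(iv)] If $A$ is a Hausdorff topological ring, $w_i\to0$ and $w_i\ne0$ for all $i$, then the zero ideal is not stable.
\end{itemize}
\end{proposition}
\begin{proof}
$(i)$ Let $I$ and $I'$ be stable and choose $i$ with $w_iR\subseteq I\cap I'$. Let $x\in R$. By \eqref{eq_R} there is $j$ with $z_jw_ix=w_ix$. Then
\[
w_{i+1}x=w_{i+1}w_ix=(w_{i+1}z_j)(w_ix)\in II'.
\]
Hence $w_{i+1}R\subseteq II'$.

$(ii)$ The right ideals $R_i=\{x\in A:\ w_ix\in I\}$ increase, because $w_{i+1}=w_{i+1}w_i$. They are the inverse images of right annihilators of $A/I$, so one of them, say $R_i$, contains all the others. By \eqref{eq_nested} we have $z_j\in R_{j+1}\subseteq R_i$ for every $j$.

$(iii)$ We have $P\ne A$. If $I$ and $I'$ are ideals strictly containing $P$, then $II'$ is stable by $(i)$, and so $II'\not\subseteq P$. Thus $A/P$ is a prime ring. If it were left Goldie, Corollary \ref{cor_goldie} and $(ii)$ would make $P$ stable.

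$(iv)$ If $w_iz_j=0$ for all $j$, then $w_i=\lim_jw_iz_j=0$.
\end{proof}

\section{Ascending chain conditions and the group of units}
\label{sec_units}

\begin{theorem}
\label{thm_Q}
Every left Noetherian complete metrizable ring is a $Q$-ring.
\end{theorem}

We first reduce the theorem to a statement about maximal left ideals. For $F$-algebras the following lemma is known even without the chain condition \cite{Z06b}.

\begin{lemma}
\label{lem_Q}
Let $A$ be a complete metrizable ring with the ascending chain condition on principal left ideals. If all maximal left ideals of $A$ are closed, then $A$ is a $Q$-ring.
\end{lemma}
\begin{proof}
We recall Jacobson's argument \cite{Jac} that left invertible elements are invertible. Let $au=1$. The elements $e_n=1-u^na^n$ are idempotents with $e_ne_{n+1}=e_{n+1}e_n=e_n$. The left ideals $Ae_n$ increase, so $Ae_n=Ae_{n+1}$ for some $n$. Then $e_{n+1}=e_{n+1}e_n=e_n$, that is $u^{n+1}a^{n+1}=u^na^n$. Multiplying by $a^n$ on the left and by $u^n$ on the right we find $ua=1$.

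It suffices to show that the units form a neighborhood of $1$. Suppose that there are nonunits $x_j\to1$, and take $y_k$ and $u_k$ from Lemma \ref{lem_prod} with $V=A$. The left ideals $Au_k$ increase, so for large $k$ they are all equal to one left ideal $L$. As $u_k\to1$, this left ideal is dense. It is therefore contained in no maximal left ideal, and $L=A$. Hence $u_k$ and $u_{k+1}$ are units for large $k$. So is $y_k=u_ku_{k+1}^{-1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Q}]
Let $A$ be such a ring. By Lemma \ref{lem_Q} it is enough to exclude a dense maximal left ideal $M$. Assume that one exists. Condition $(*)$ holds because every ascending chain of left ideals is stationary. Theorem \ref{thm_nested} thus yields a nested sequence of nonzero elements tending to $0$.

By Proposition \ref{prop_stable}$(iv)$ the zero ideal is not stable for this sequence. The ascending chain condition provides an ideal $P$ which is maximal among the ideals that are not stable. The ring $A/P$ is left Noetherian, hence left Goldie. This contradicts Proposition \ref{prop_stable}$(iii)$.
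\end{proof}

The same method applies to many rings which are not Noetherian.

\begin{theorem}
\label{thm_accp}
A complete metrizable ring which satisfies the ascending chain conditions on principal left ideals and on right annihilators is a $Q$-ring. In particular this is true of every complete metrizable domain with the ascending chain condition on principal left ideals.
\end{theorem}
\begin{proof}
A dense maximal left ideal would again satisfy $(*)$ and give a nested sequence of nonzero elements tending to $0$. The zero ideal would be stable by Proposition \ref{prop_stable}$(ii)$, contrary to Proposition \ref{prop_stable}$(iv)$. Lemma \ref{lem_Q} completes the proof.
\end{proof}

\begin{remark}
\label{rem_max}
In a $Q$-ring every dense one-sided ideal contains a unit. Thus all maximal left ideals and all maximal right ideals are closed in the rings of Theorems \ref{thm_Q} and \ref{thm_accp}. Completeness cannot be omitted: in the Noetherian algebra $\C[z]$, normed by the supremum over the unit disc, the ideal generated by $z-2$ is dense.
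\end{remark}

\section{The open mapping theorem and rings whose left ideals are closed}
\label{sec_closed}

\subsection{Admissible rings and a criterion for closed submodules}
\begin{definition}
A complete metrizable ring is \emph{admissible} if it is separable or contains a sequence of units tending to $0$.
\end{definition}

We use the following known form of the open mapping theorem. The separable case is the classical theorem for Polish groups \cite[Theorem 1.2.6]{BK}. The other case is \cite[Theorem 0.1]{Henkel}, where the ring need not be commutative.

\begin{theorem}
\label{thm_open}
Let $A$ be an admissible ring and let $E$ and $E'$ be complete metrizable $A$-modules, assumed separable if $A$ is separable. A continuous $A$-linear map $E\to E'$ whose image is not meager is open.
\end{theorem}

\begin{definition}
\label{def_c}
A module is \emph{$c$-finitely generated} if it contains a finitely generated submodule of countable index. A ring is \emph{left $c$-Noetherian} if all its left ideals are $c$-finitely generated.
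\end{definition}

Every left Noetherian ring is left $c$-Noetherian. The next proposition is a variant of the argument of Grauert and Remmert \cite{GR}, see also \cite{CEO}.

\begin{proposition}
\label{prop_closed}
Let $A$ be an admissible ring whose maximal left ideals are closed, $E$ a complete metrizable $A$-module and $N$ a submodule of $E$. If $\overline N$ is $c$-finitely generated, then $N$ is closed.
\end{proposition}
\begin{proof}
Let $G=Ag_1+\dots+Ag_n$ have countable index in $\overline N$. Then $\overline N$ is a countable union of translates of $G$. By Baire's theorem $G$ is not meager in $\overline N$, and $\overline N$ is separable if $A$ is. By Theorem \ref{thm_open} the map
\[
p:A^n\to\overline N,\qquad p(a_1,\dots,a_n)=a_1g_1+\dots+a_ng_n,
\]
is open.

Suppose that $G\not\subseteq N$. Being finitely generated, $G$ has a maximal submodule $G'$ containing $G\cap N$. We have $G/G'\cong A/M$ for a maximal left ideal $M$, and $A/M$ is a Hausdorff topological module because $M$ is closed. The composite $A^n\to G\to A/M$ is $A$-linear, hence continuous. Its kernel $p^{-1}(G')$ is therefore closed. It follows that
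\[
G\setminus G'=p\bigl(A^n\setminus p^{-1}(G')\bigr)
\]
is a nonempty open subset of $\overline N$ which does not meet $N$. This is impossible.

Thus $N$ contains the open subgroup $G=p(A^n)$ of $\overline N$. So $N$ is open in $\overline N$, and consequently closed.
\end{proof}

\subsection{Rings with a sequence of units tending to zero}
\begin{theorem}
\label{thm_units}
Let $A$ be a complete metrizable ring containing a sequence of units which tends to $0$. Then all left ideals of $A$ are closed if and only if $A$ is left Noetherian.
\end{theorem}
\begin{proof}
If $A$ is left Noetherian, its maximal left ideals are closed by Theorem \ref{thm_Q}. Proposition \ref{prop_closed} with $E=A$ then shows that all left ideals are closed.

The converse is the usual category argument, as in \cite{Henkel,Z00}. Let $L_1\subseteq L_2\subseteq\cdots$ be left ideals with union $L$. All of them are closed, and so is $L$. By Baire's theorem some $L_n$ is open in $L$. Let $\pi_j\to0$ be units and let $x\in L$. Then $\pi_jx\in L_n$ for large $j$, and $x=\pi_j^{-1}\pi_jx\in L_n$. Hence $L=L_n$.
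\end{proof}

\subsection{Polish rings}
A Polish ring may have all ideals closed without being Noetherian. Any countable discrete ring has all ideals closed. An uncountable example is $A=\Z+t\,\Q[[t]]$, with the topology induced by the $t$-adic topology of $\Q[[t]]$. Its nonzero ideals are open, while the ideals $A\,2^{-n}t$ increase strictly. The next theorem shows that countable quotients account for the whole difference.

\begin{theorem}
\label{thm_polish}
A Polish ring has all left ideals closed if and only if it is left $c$-Noetherian.
\end{theorem}

The proof rests on three lemmas, in which $A$ denotes a left $c$-Noetherian Polish ring. We use two classical facts about Polish groups. Analytic sets have the Baire property \cite[Theorem 21.6]{Kec}, and a nonmeager subgroup with the Baire property is open \cite[Theorem 9.9]{Kec}.

\begin{lemma}
\label{lem_analytic}
Let $I$ be a left ideal of $A$ and $f:A\to A$ a continuous additive map. If $f^{-1}(I)$ has countable index in $A$, then it is open.
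\end{lemma}
\begin{proof}
The set $I$ is a countable union of translates of a continuous image of some $A^n$. Hence $I$ and $f^{-1}(I)$ are analytic. A subgroup of countable index is not meager, so the two facts above apply.
\end{proof}

\begin{lemma}
\label{lem_null}
Let $I\subseteq I'$ be ideals of $A$ such that $I'/I$ is countable. If $(d_l)_l$ and $(e_l)_l$ are sequences in $I'$ tending to $0$, then $d_le_l\in I$ for all large $l$.
\end{lemma}
\begin{proof}
For $x\in I'$ the sets $\{a:\ ax\in I\}$ and $\{a:\ xa\in I\}$ are kernels of additive maps $A\to I'/I$. They are open by Lemma \ref{lem_analytic}. If the assertion fails, we can therefore pass to a subsequence for which
\[
|d_l|\le2^{-l},\qquad d_le_l\notin I,\qquad d_me_l\in I\quad\text{for }m\ne l.
\]
The left ideal $O_l=\{a:\ ae_l\in I\}$ is open, hence closed. It contains $d_m$ for $m\ne l$ and does not contain $d_l$. For $X\subseteq\N$ put $d_X=\sum_{m\in X}d_m$. Since $O_l$ is closed, $d_X$ is congruent modulo $O_l$ to $d_l$ if $l\in X$, and to $0$ otherwise.

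Choose pairwise disjoint infinite sets $X_1,X_2,\dots\subseteq\N$ and define an ascending chain of left ideals by
\[
L_n=\bigcap\{O_l:\ l\in X_{n+1}\cup X_{n+2}\cup\cdots\}.
\]
The elements $d_X$ with $X\subseteq X_{n+1}$ belong to $L_{n+1}$ and are pairwise incongruent modulo $L_n$. So every factor $L_{n+1}/L_n$ is uncountable, contrary to Proposition \ref{prop_c}$(i)$.
\end{proof}

For an ideal $I$ of $A$ we put
\begin{equation}
\label{eq_sat}
\wt I=\{a\in A:\ (Aa+I)/I\text{ is countable}\},
\end{equation}
and we call $I$ \emph{saturated} if $\wt I=I$. By Proposition \ref{prop_c}$(iii)$ the set $\wt I$ is a saturated ideal and $\wt I/I$ is countable.

\begin{lemma}
\label{lem_sat}
Let $(w_i)_i$ be a nested sequence in $A$ which tends to $0$. If $\wt I$ is stable, then $I$ is stable.
\end{lemma}
\begin{proof}
We use the notation of \eqref{eq_nested} and \eqref{eq_R}. Let $w_iR\subseteq\wt I$ for $i\ge i_0$, and suppose that $I$ is not stable. For each $i\ge i_0$ there is then an index $j(i)$ with $w_{i+1}z_{j(i)}\notin I$. By \eqref{eq_nested} we have $j(i)>i$. Put $e_i=w_iz_{j(i)}$. By \eqref{eq_R} this element lies in $R$, and there is $p(i)>i$ with $z_{p(i)}e_i=e_i$. Put $d_i=w_{i+1}z_{p(i)}$.

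Both $d_i$ and $e_i$ belong to $\wt I$. They tend to $0$, because $w_i\to0$ and $z_i\to1$. On the other hand
\[
d_ie_i=w_{i+1}e_i=w_{i+1}w_iz_{j(i)}=w_{i+1}z_{j(i)}\notin I
\]
for all $i\ge i_0$. This contradicts Lemma \ref{lem_null}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_polish}]
Assume that all left ideals of the Polish ring $A$ are closed. Let $L$ be a left ideal, $(a_n)_n$ a dense sequence in $L$ and $L_n=Aa_1+\dots+Aa_n$. The union of the $L_n$ is closed and dense in $L$, so it equals $L$. By Baire's theorem some $L_n$ is open in $L$. It has countable index because $L$ is separable.

Conversely, let $A$ be left $c$-Noetherian. By Proposition \ref{prop_closed} we only have to exclude a dense maximal left ideal $M$. Such an $M$ is not open, so $A/M$ is uncountable by Lemma \ref{lem_analytic}. Condition $(*)$ now follows from Proposition \ref{prop_c}$(i)$, and Theorem \ref{thm_nested} gives a nested sequence of nonzero elements tending to $0$.

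The zero ideal is not stable, by Proposition \ref{prop_stable}$(iv)$. By Lemma \ref{lem_sat} neither is the saturated ideal $\wt0$. Using Proposition \ref{prop_c}$(iv)$, choose $P$ maximal among the saturated ideals which are not stable. If an ideal $I$ strictly contains $P$, then $\wt I$ is stable, and so is $I$ by Lemma \ref{lem_sat}. Hence $P$ is maximal among all ideals which are not stable. By Proposition \ref{prop_stable}$(iii)$ the ring $A/P$ is not left Goldie. As $P$ is saturated, this contradicts Proposition \ref{prop_c}$(v)$.
\end{proof}

\section{Applications and examples}
\label{sec_app}

\subsection{Applications to $F$-algebras}
\label{subsec_F}
Here algebras need not have a unit, and their left ideals are understood to be linear subspaces. We denote the unitization of $A$, with the product topology, by $A^\#$. The algebra $A$ is a \emph{$Q$-algebra} if the set of those $a\in A$ for which $1-a$ is a unit of $A^\#$ is open. For a unital algebra this means that it is a $Q$-ring.

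\begin{theorem}
\label{thm_F}
For a real or complex $F$-algebra $A$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $A$ is left Noetherian;
\item[(ii)] every left ideal of $A$ is closed.
\end{itemize}
If they hold, then $A$ is a $Q$-algebra.
\end{theorem}
\begin{proof}
The left ideals of $A$ are the left ideals of $A^\#$ contained in $A$. If $L$ is any left ideal of $A^\#$, then $L\cap A$ has codimension at most one in $L$. Hence $A$ is left Noetherian if and only if $A^\#$ is. The sum of a closed subspace and a finite dimensional one is closed, so $(ii)$ also holds for $A$ if and only if it holds for $A^\#$.

The units $1/n$ tend to $0$ in $A^\#$. The equivalence therefore follows from Theorem \ref{thm_units}, and the last assertion from Theorem \ref{thm_Q}.
\end{proof}

Applied to $A$ and to its opposite algebra, Theorem \ref{thm_F} gives back the two-sided theorem of \cite{Z05}. It also shows that the $Q$-property is redundant in the characterization of \cite{CEO}.

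\begin{corollary}
Let $A$ be a unital left Noetherian complex $F$-algebra. Then every element of $A$ has compact, possibly empty, spectrum. Every homomorphism from $A$ to a finite dimensional algebra is continuous.
\end{corollary}
\begin{proof}
The spectrum of $a$ is closed because the units form an open set. It is bounded because $1-\lambda^{-1}a\to1$ as $|\lambda|\to\infty$. The kernel of a homomorphism is closed by Theorem \ref{thm_F}, and every linear map on a finite dimensional Hausdorff topological vector space is continuous.
\end{proof}

\subsection{Applications to finitely generated modules}
\begin{theorem}
\label{thm_modules}
Let $A$ be a left Noetherian admissible ring, or a left $c$-Noetherian Polish ring.
\begin{itemize}
\item[(i)] Every finitely generated $A$-module has exactly one complete metrizable module topology.
\item[(ii)] All its submodules are closed in this topology.
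\item[(iii)] Every $A$-linear map between finitely generated $A$-modules is continuous, has closed image and is open onto its image.
\end{itemize}
\end{theorem}
\begin{proof}
The maximal left ideals of $A$ are closed, by Theorem \ref{thm_Q} or Theorem \ref{thm_polish}. By Propositions \ref{prop_c}$(ii)$ and \ref{prop_closed}, every submodule of a finitely generated complete metrizable module is closed.

In particular, the kernel of an $A$-linear surjection $p:A^n\to E$ is closed, and the quotient topology on $E$ is complete metrizable. For any complete metrizable module topology on $E$ the map $p$ is continuous, so that $E$ is separable if $A$ is, and $p$ is open by Theorem \ref{thm_open}. That topology is therefore the quotient topology. This proves $(i)$ and $(ii)$.

Let $f:E\to E'$ be $A$-linear. The map $f\circ p$ is continuous, hence so is $f$. The image of $f$ is closed by $(ii)$, and Theorem \ref{thm_open} applies to $f:E\to f(E)$.
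\end{proof}

\begin{remark}
For commutative Noetherian rings with a sequence of units tending to $0$, statements $(i)$ and $(ii)$ are proved in \cite[Theorem 0.3 and Proposition 2.11]{Henkel} under two further assumptions: the topology is non-archimedean, and the topologically nilpotent elements form a neighborhood of $0$. For Noetherian Polish rings the corresponding result in \cite{EG} assumes an open additive subgroup which is closed under multiplication and consists of topologically nilpotent elements. Theorem \ref{thm_modules} shows that none of these assumptions is needed.
\end{remark}

\subsection{Two examples}
Theorem \ref{thm_Q} holds in all complete metrizable rings. The closedness of ideals does require some further hypothesis, such as admissibility.

\begin{example}
Let $\sigma$ be a field automorphism of $\C$ which maps $\sqrt[3]{2}$ to a nonreal number, and put $k=\sigma(\R)$. Then $k$ is a dense subfield of $\C$ with $[\C:k]=2$. Consider $A=k\oplus\C$ with the product $(a,x)(b,y)=(ab,ay+bx)$. Give the first summand the discrete topology and the second its usual topology. Then $A$ is a commutative complete metrizable ring. It has dimension $3$ over $k$, so it is Noetherian. The ideal $0\oplus k$ is dense in $0\oplus\C$ and is not closed.
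\end{example}

Over the rings considered in \cite[Proposition 2.11]{Henkel}, every Noetherian complete metrizable module has all submodules closed, whether or not the ring is Noetherian. For general Polish rings the chain condition cannot be moved from the ring to the module in this way.

\begin{example}
Let $A$ be the ring of $\N\times\N$ matrices over $\F_2$ with finitely many nonzero entries in each row and each column. As basic neighborhoods of $0$ take the sets of matrices whose first $n$ rows and first $n$ columns vanish. Then $A$ is a Polish ring, and the space of columns $E=\F_2^{\N}$ is a compact metrizable $A$-module.

Applying matrix units, one sees that every nonzero submodule contains the submodule $E_0$ of columns with finite support. Suppose that $x\in E$ has infinite support $n_1<n_2<\cdots$, and let $y\in E$. The matrix with entries $y_i$ at the places $(i,n_i)$, and $0$ elsewhere, belongs to $A$ and maps $x$ to $y$. Thus $0$, $E_0$ and $E$ are the only submodules. The module $E$ has length two, but $E_0$ is dense in it.
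\end{example}

\section*{Appendix: Goldie rings and $c$-Noetherian rings}
\setcounter{section}{1}
\setcounter{theorem}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{\Alph{section}}

A ring is \emph{left Goldie} if it satisfies the ascending chain condition on left annihilators and contains no infinite direct sum of nonzero left ideals. Every left Noetherian ring is left Goldie. We need only the following part of Goldie's theorem \cite[Theorem 2.3.6]{MR}.

\begin{theorem}
Every prime left Goldie ring is a subring of a semisimple Artinian ring.
\end{theorem}

\begin{corollary}
\label{cor_goldie}
A prime left Goldie ring $B$ satisfies the ascending chain condition on right annihilators.
\end{corollary}
\begin{proof}
Let $B\subseteq S$ with $S$ semisimple Artinian, and let $r(X_1)\subseteq r(X_2)\subseteq\cdots$ in $B$. Replacing $X_n$ by $\bigcup_{m\ge n}X_m$ does not change $r(X_n)$, so we may assume that the $X_n$ decrease. Their right annihilators in $S$ then increase, and they become stationary since $S$ is right Noetherian. It remains to intersect with $B$.
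\end{proof}

The last proposition concerns the notions introduced in Definition \ref{def_c} and in \eqref{eq_sat}. No topology is involved.

\begin{proposition}
\label{prop_c}
Let $A$ be a left $c$-Noetherian ring.
\begin{itemize}
\item[(i)] In a chain $L_1\subseteq L_2\subseteq\cdots$ of left ideals, $L_{n+1}/L_n$ is countable for all large $n$.
\item[(ii)] Every submodule of a finitely generated $A$-module is $c$-finitely generated.
\item[(iii)] For every ideal $I$, the set $\wt I$ is a saturated ideal and $\wt I/I$ is countable.
\item[(iv)] The saturated ideals satisfy the ascending chain condition.
\item[(v)] If $P$ is a saturated ideal, then $A/P$ is left Goldie.
\end{itemize}
\end{proposition}
\begin{proof}
$(i)$ The union of the chain contains a finitely generated left ideal of countable index, and this lies in some $L_n$.

$(ii)$ Quotients of $c$-finitely generated modules are $c$-finitely generated. The same is true of extensions. Indeed, let $N'\subseteq N$ be modules, and let $G'\subseteq N'$ and $G''\subseteq N/N'$ be finitely generated of countable index. Let $G\subseteq N$ be generated by $G'$ and by lifts of finitely many generators of $G''$. Then $(G+N')/G$ and $N/(G+N')$ are countable, and so is $N/G$. Induction on $n$ now gives the claim for submodules of $A^n$, and the general case follows by taking quotients.

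$(iii)$ Clearly $\wt I$ is a left ideal containing $I$. It is also a right ideal, since right multiplication by $b$ maps $(Aa+I)/I$ onto $(Aab+I)/I$. Let $G$ be a finitely generated left ideal of countable index in $\wt I$. By the definition of $\wt I$ the module $(G+I)/I$ is countable, and hence so is $\wt I/I$. Finally, if $(Aa+\wt I)/\wt I$ is countable, then $(Aa+\wt I)/I$ is countable and $a\in\wt I$.

$(iv)$ If $I\subseteq I'$ are ideals with $I$ saturated and $I'/I$ countable, then $I'=I$. Now apply $(i)$.

$(v)$ Every nonzero left ideal of $B=A/P$ is uncountable. By $(i)$, the ring $B$ therefore contains no infinite direct sum of nonzero left ideals. Suppose that $\ell(X)\subsetneq\ell(X')$ in $B$, and choose $x\in X$ with $\ell(X')x\ne0$. The left ideal $\ell(X')x$ is uncountable and is a homomorphic image of $\ell(X')/\ell(X)$. So every strict inclusion of left annihilators has an uncountable factor, and $(i)$ gives the ascending chain condition for them.
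\end{proof}

\end{document}
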